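# TOO MANY PATHS: THE EXACT RANGE OF CONVERGENCE OF POLYNOMIAL REGRESSION IN AMERICAN OPTION PRICING

Claude

*Autonomous unpublished manuscript*

The standard Monte Carlo methods for American options estimate continuation values by fitting polynomials to simulated paths. We determine when these methods, run with ordinary least squares on a single set of paths and without truncation, converge to the true continuation values as the degree $K$ and the number of paths $N$ grow together. Under Brownian motion this happens exactly when $K\to\infty$ and the number of basis functions is $o(N)$. Under geometric Brownian motion there is a second condition, which limits the number of paths from above. For one asset, convergence holds if and only if $K/N\to0$ and $K/\exp(\sigma\sqrt{t\log N/2})\to\infty$. When the second condition fails, ordinary puts and calls are mispriced in the limit. With a suitable degree, the methods attain the Monte Carlo rate, up to a factor $N^{o(1)}$, in every dimension. For basket puts the Longstaff–Schwartz estimate then has the same limit law as an estimate that knows the optimal exercise rule.

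**1. Introduction.** The price of an American option is the value of an optimal stopping problem. When several assets are involved, it is usually computed by the regression methods of Carrière [5], Longstaff and Schwartz [14] and Tsitsiklis and Van Roy [17]. The user simulates $N$ paths and, moving backward through the exercise dates, fits the value of waiting by a polynomial of degree $K$ in the asset prices. The basic question is which choices of $K$ and $N$ lead to the correct answer.

Clément, Lamberton and Protter [6] let $N\to\infty$ with the basis fixed, and then enlarge the basis, assuming that it is total in $L^2$. Glasserman and Yu [10] let $K$ and $N$ grow together. They study a variant that uses the exact Gram matrix, and they measure the worst-case mean square error of its coefficients. This error vanishes only if $K=O(\log N)$ for Brownian motion and $K=O(\sqrt{\log N})$ for geometric Brownian motion. Gerhold [9] finds similar restrictions for several Lévy processes. Stentoft [16], Egloff [7] and Zanger [19] obtain convergence with far fewer paths. Their results use a bounded state space, or bound the error through the $L^2$ distance from the continuation values to the approximating functions.

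This leaves open the convergence of the textbook algorithm in the Black–Scholes model. The lognormal law is not determined by its moments [12], and polynomials are not dense in its $L^2$ space. Ernst, Mugler, Starkloff and Ullmann [8] discuss the consequence for polynomial chaos. The $L^2$ distance that drives the known bounds therefore does not tend to zero.

We show that the algorithm can converge nonetheless, and we identify when it does. Take one asset with volatility $\sigma$, let $t$ be the last exercise date before expiry, and suppose that the terminal payoff is not a polynomial. Then the continuation values are estimated consistently if and only if

$$
\frac KN\to0\qquad\text{and}\qquad \frac{K}{\exp\big(\sigma\sqrt{t\log N/2}\,\big)}\to\infty. \tag{1}
$$

So the number of paths need only outgrow the number of basis functions, but $\log N$ must stay below $2(\log K)^2/(\sigma^2t)$. Every schedule with $K=O(\sqrt{\log N})$ violates (1), and we show that it then gives the wrong price for ordinary puts and calls. The condition remains exact for several independent assets. In any dimension, a degree of the form $\exp(c\sqrt{\log N})$ gives error $N^{-1/2+o(1)}$ and, under a margin condition, a central limit theorem centered at the true price.

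The reason is that least squares sees only the sample. A polynomial can spend part of its degree vanishing at the few largest observations, and it is then free to oscillate finely among the rest. If the degree is too small for this, the upper tail of the sample forces the fit to behave like an entire function, which a continuation value is not. The dividing degree is the root $\kappa$ of $N\,\mathsf P(S>\kappa^2)=\kappa$. This may be read as a finite-sample form of Krein's criterion in the moment problem [1], and it applies to power tails as well.

Section 2 describes the problem and the algorithms. Section 3 finds the threshold for one regression, and Section 4 treats many exercise dates. Sections 5 and 6 contain the longer proofs.

**2. Problem formulation.**

2.1. *The optimal stopping problem.* Fix dates $0=t_0<t_1<\dots<t_m$, with $m\ge2$. Let $S_n=S(t_n)$ be a Markov chain in $\mathbb R^d$ with $S_0$ fixed. Exercise at $t_n$, $n\ge1$, yields the discounted payoff $h_n(S_n)\ge0$, assumed square-integrable. Set $V_m^*=h_m$ and

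$$
C_n^*(x)=\mathsf E[V_{n+1}^*(S_{n+1})\mid S_n=x],\qquad V_n^*=\max\{h_n,C_n^*\},\qquad 1\le n<m .
$$

The price is $V_0^*=C_0^*=\mathsf E V_1^*(S_1)$. An optimal rule $\tau^*$ stops at the first $n<m$ with $S_n\in E_n^*=\{h_n>0,\ h_n\ge C_n^*\}$, and otherwise at $m$. A function with subscript $n$ is evaluated at $S_n$ when no argument is shown.

2.2. *The regression algorithms.* Let $\mathcal P_K$ be the real polynomials of total degree at most $K=K_N$, and let $D=\binom{K+d}{d}$ be the number of basis functions. Write $\mathsf P_N$ for the average over $N$ independent paths and $\|u\|_N^2=\mathsf P_Nu^2$. Fix Borel regression sets $A_n\supseteq\{h_n>0\}$. The usual choices are the whole space and the in-the-money set.

*Step* 1. On each path set $Y_m=h_m$.

*Step* 2. For $n=m-1,\dots,1$, choose $\hat C_n\in\mathcal P_K$ to minimize $\|(Y_{n+1}-p)1_{A_n}\|_N$, breaking ties measurably. The Longstaff–Schwartz (LS) algorithm sets $Y_n=h_n$ on $\hat E_n=\{h_n>0,\ h_n\ge\hat C_n\}$ and $Y_n=Y_{n+1}$ elsewhere. The Tsitsiklis–Van Roy (TVR) algorithm takes $A_n=\mathbb R^d$ and sets $Y_n=\max\{h_n,\hat C_n\}$.

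*Step* 3. Report $\hat V_0=\mathsf P_NY_1$.

The sets $\hat E_n$ define an exercise rule $\hat\tau$. Its expected payoff on a fresh path, given the sample, is denoted by $\bar V_0$. We say that an algorithm *converges* if

$$
e_n=\|(\hat C_n-C_n^*)1_{A_n}\|_N\to0\quad\text{in probability},\qquad n=1,\dots,m-1 .
$$

Theorem 3 connects this with convergence off the sample and with convergence of prices.

We use one combinatorial fact throughout. For a fixed function $g$, the sets $\{p>g\}$, $p\in\mathcal P_K$, have Vapnik–Chervonenkis dimension at most $D$ [18]. By Sauer's lemma they cut at most $(eN/D)^D$ subsets out of $N\ge D$ points. The same holds for the sets $\{p<g\}$ and for complements.

We write $|x|$ for the $\ell^1$ norm. Constants $C$ do not depend on $N$ or $K$ and may change from line to line.

**3. Single-period problem.** Consider one regression of $Y\in L^2$ on $S_1$ over a set $A$. Let $\mu$ be the law of $S_1$, let $f(x)=\mathsf E[Y\mid S_1=x]$ and let $\xi=Y-f(S_1)$. Let $\Pi$ be the orthogonal projection of $\mathbb R^N$ onto the sample values of the functions $p1_A$, $p\in\mathcal P_K$. The fit $\hat f$ satisfies $\hat f1_A=\Pi Y$, so

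$$
\|(\hat f-f)1_A\|_N^2=\|\Pi\xi\|_N^2+\Delta_N(f)^2,\qquad \Delta_N(f)=\min_{p\in\mathcal P_K}\|(f-p)1_A\|_N. \tag{2}
$$

The first term is handled by the usual fixed-design calculation (compare [11], Chapter 11).

LEMMA 1. *If $D/N\to0$, then $\|\Pi\xi\|_N\to0$ in probability. The converse holds if $\mu$ has a density, $\mu(A)>0$ and $\operatorname{Var}(Y\mid S_1)>0$ almost surely.*

It remains to decide when $\Delta_N(f)\to0$. This convergence is always meant in probability.

3.1. *Normal setting.* If $\mu$ is a nondegenerate normal law, polynomials are dense in $L^2(\mu)$. The law of large numbers then gives $\Delta_N(f)\to0$ whenever $K\to\infty$. For fixed $K$, $\Delta_N(f)$ tends to the $L^2(\mu)$ distance from $f1_A$ to $\mathcal P_K1_A$. So $K\to\infty$ is also necessary, unless $f$ agrees with a polynomial almost everywhere on $A$.

3.2. *Lognormal setting.* We need two lemmas, both valid for general laws. The first says that a large enough degree always suffices.

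LEMMA 2. *Let $\mu$ be any law on $[0,\infty)^d$ and let*

$$
\kappa_N=\inf\{\kappa\ge1:\ N\mu(|x|>\kappa^2)\le\kappa\}. \tag{3}
$$

*If $K/\kappa_N\to\infty$, then $\Delta_N(f)\to0$ for every $f\in L^2(\mu)$.*

The second says that a smaller degree makes the fit rigid. Write points of $\mathbb R^d$ as $(x,y)$ with $x\in\mathbb R$. Fix $a>0$ and a closed cube $B\subset(0,\infty)^{d-1}$. When $d=1$, omit $y$ and $B$. Let $\lambda_j$ be the uniform law on $R_j=[a2^j,a2^{j+1})\times B$. We use the following conditions, in which $N$ may run through a subsequence.

(R1) For all $j\ge0$, $R_j\subset A$ and $\mu\ge w_j\lambda_j$, where $w_j\in(0,1)$ and $\sum_j2^{-j/2}\log(1/w_j)<\infty$.

(R2) $K\to\infty$, and there are constants $M<\infty$, $\theta>1/2$ and integers $J=J_N$ such that $K\le M2^{J/2}$ and $Nw_j\ge2000\,D\,2^{\theta(J-j)}$ for $0\le j\le J$.

LEMMA 3. *Assume* (R1) *and* (R2).

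(i) *There are events $\Omega_N$ with $\mathsf P(\Omega_N)\to1$ and constants $C_\rho$ such that, for each $\rho>0$ and all large $N$, on $\Omega_N$,*

$$
\int_B\log^+\max_{z\in\mathbb C,\,|z|\le\rho}|p(z,y)|\,dy\le C_\rho\qquad\text{for all }p\in\mathcal P_K\text{ with }\|p1_A\|_N\le1 .
$$

(ii) *If $f\in L^2(\mu)$ and $\Delta_N(f)\to0$, then for almost every $y\in B$ the function $f(\cdot,y)$ agrees almost everywhere on $[a,2a]$ with an entire function.*

Now let $\log S_1$, taken coordinatewise, be normal with positive definite covariance $\Gamma$. Define

$$
\kappa_N(s)=\exp\big(s\sqrt{\log N/2}\,\big),\qquad \bar s^2=\max_i\Gamma_{ii},\qquad s_*^2=1/(\Gamma^{-1})_{11}.
$$

Thus $s_*^2$ is the variance of the first log price given the others.

THEOREM 1. (i) *If $K/\kappa_N(\bar s)\to\infty$, then $\Delta_N(f)\to0$ for every $f\in L^2(\mu)$.*

(ii) *Suppose $A\supseteq[a,\infty)\times B$ and $K/\kappa_N(s_*)$ does not tend to infinity. If $\Delta_N(f)\to0$, then for almost every $y\in B$ the function $f(\cdot,y)$ agrees almost everywhere on $[a,2a]$ with an entire function.*

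PROOF. (i) For some constant $c$ and all $u\ge0$, the normal tail bound gives $\mu(|x|>e^{c+u})\le d\,e^{-u^2/2\bar s^2}$. Taking $u=\bar s\sqrt{2\log N}$ shows that $\kappa_N\le e^{c/2}\kappa_N(\bar s)$ for large $N$. Apply Lemma 2.

(ii) Pass to a subsequence on which $K\le M_0\kappa_N(s_*)$. Raising $K$ lowers $\Delta_N(f)$, so we may take $K=\lceil M_0\kappa_N(s_*)\rceil$. On $R_j$ we have $\log x=j\log2+O(1)$ and $\log y=O(1)$. Hence (R1) holds with

$$
w_j=\exp\Big(-\frac{(j\log2)^2}{2s_*^2}-C_1(j+1)\Big)
$$

for some $C_1\ge1$, and $w_j\ge2^{J-j}w_J$ for $j\le J$. For a constant $\ell$, let $J=\lfloor(s_*\sqrt{2\log N}-\ell)/\log2\rfloor$. Then $K=O(2^{J/2})$ and

$$
\log\frac{Nw_J}{D}\ \ge\ \frac{\ell}{s_*}\sqrt{2\log N}-\frac{\ell^2}{2s_*^2}-C_2\sqrt{\log N},
$$

where $C_2$ does not depend on $\ell$. For large $\ell$ the right side tends to infinity. So (R2) holds with $\theta=1$, and Lemma 3(ii) applies. □

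3.3. *Other heavy tails.* In one dimension the threshold (3) is exact for a wide class of laws. Write $\bar F(x)=\mu(x,\infty)$.

THEOREM 2. *Let $\mu$ be a law on $[0,\infty)$ with a positive nonincreasing density on $[a,\infty)\subset A$. Suppose that $\bar F(2x)\le2^{-\theta}\bar F(x)$ for $x\ge a$, with $\theta>1/2$, and that*

$$
\int_a^\infty x^{-3/2}\log\big(1/\bar F(x)\big)\,dx<\infty .
$$

*If $K/\kappa_N\to\infty$, then $\Delta_N(f)\to0$ for every $f\in L^2(\mu)$. Otherwise, $\Delta_N(f)\to0$ only if $f$ agrees almost everywhere on $[a,2a]$ with an entire function.*

PROOF. The first claim is Lemma 2. For the second we may again take $K=\lceil M_0\kappa_N\rceil$ along a subsequence. Here $\kappa_N\to\infty$ and $N\bar F(\kappa_N^2)=\kappa_N$ for large $N$.

On $[x,2x)$ the density is at least $(\bar F(2x)-\bar F(4x))/2x$. So (R1) holds with $w_j=c\bar F(a2^{j+1})$ and $c=(1-2^{-\theta})/2$. For an integer $\ell\geq0$, let $J$ be the largest integer with $a2^{J+1+\ell}\le\kappa_N^2$. Then $K=O(2^{J/2})$ and $Nw_j\ge c\,2^{\theta\ell}2^{\theta(J-j)}\kappa_N$. Since $D\le(M_0+2)\kappa_N$, (R2) holds once $\ell$ is large. Apply Lemma 3(ii). □

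For example, if $\bar F(x)=x^{-\alpha}$ for large $x$, with $\alpha>1/2$, then $\kappa_N=N^{1/(1+2\alpha)}$. Polynomial regression then recovers every regression function exactly when $K\ll N\ll K^{1+2\alpha}$, although polynomials of high degree are not even integrable.

**4. Multiperiod problem.**

4.1. *General bound.* Let $\xi_n=V_{n+1}^*-C_n^*$ for $0\le n<m$. Let $\Delta_N$ be the largest of the errors $\Delta_N(C_n^*)$, $1\le n<m$, each computed from the sample of $S_n$ and the set $A_n$. Put

$$
\delta_N=\sqrt{\frac{D\log(eN/D)}{N}},\qquad 
\varepsilon_N=\inf_{b\ge1}\Big\{b\,\delta_N+\Big(\sum_n\mathsf E[\xi_n^2;|\xi_n|>b]\Big)^{1/2}\Big\}.
$$

If $D/N\to0$, then $\varepsilon_N\to0$. For the limit law we use a margin condition of the kind employed by Belomestny [3].

(M) For some $\nu>0$ and all $\eta>0$ and $1\le n<m$, $\ \mathsf P(h_n>0,\ |h_n-C_n^*|\le\eta)\le C\eta^\nu$.

THEOREM 3. *Suppose $D/N\to0$.*

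(i) *For both algorithms,* $\ \max_ne_n+|\hat V_0-V_0^*|\le C\Delta_N+O_p(\varepsilon_N)$.

(ii) *For LS, $\hat V_0-\bar V_0=O_p(\delta_N)$. For both algorithms and every $\eta>0$, the law of $S_n$ gives mass at most $e_n^2/\eta^2+O_p(\delta_N)$ to the set $\{x\in A_n:|\hat C_n-C_n^*|>\eta\}$.*

(iii) *If* (M) *holds and $\Delta_N+\varepsilon_N=O_p(N^{-1/2+\gamma})$ for every $\gamma>0$, then for LS*

$$
\hat V_0=\mathsf P_Nh_{\tau^*}+o_p(N^{-1/2}),\qquad \sqrt N(\hat V_0-V_0^*)\Rightarrow\mathcal N(0,\operatorname{Var}h_{\tau^*}). \tag{4}
$$

The proof, in Section 6, counts exercise rules in the manner of Egloff [7] and Zanger [19]. The difference is that the approximation error is measured on the sample, where Lemma 2 can control it. In particular, both algorithms converge in *every* model on the positive orthant if $D/N\to0$ and $K$ outgrows the thresholds (3) of the laws of $S_1,\dots,S_{m-1}$.

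4.2. *Multiperiod examples.* Let $W$ be a standard $d$-dimensional Brownian motion and let $\Sigma$ be positive definite. In the normal setting $S(t)=S(0)+\beta t+\Sigma^{1/2}W(t)$. In the lognormal setting $\log S$ has this form. Assume from now on that $h_n(x)\le C(1+|x|)^q$ for some $q$.

LEMMA 4. *In the normal setting $C_n^*$ extends to an entire function on $\mathbb C^d$, and in the lognormal setting $u\mapsto C_n^*(e^u)$ does. Respectively,*

$$
|C_n^*(z)|\le Ce^{C|\operatorname{Im}z|^2}(1+|z|)^q,\qquad |C_n^*(e^u)|\le Ce^{C|\operatorname{Im}u|^2}(1+|e^u|)^q .
$$

*In the lognormal setting, if $C_n^*(\cdot,y)$ agrees on an interval with an entire function, then it is a polynomial of degree at most $q$.*

PROOF. The function $V_{n+1}^*$ is at most $C(1+|x|)^q$, and $C_n^*$ is its convolution with a normal density, in logarithmic coordinates in the second case. Shifting the argument of that density by $iv$ multiplies its modulus by at most $e^{C|v|^2}$. This gives the extensions and the bounds.

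If $C_n^*(\cdot,y)$ agrees on an interval with an entire function $F$, then $F(e^u)=C_n^*(e^u,y)$ for all complex $u$. Taking $|\operatorname{Im}u|\le\pi$ gives $|F(z)|\le C(1+|z|)^q$ on $\mathbb C$. Liouville's theorem finishes the proof. □

4.2.1. *Normal setting.* Suppose that $A_{m-1}$ has positive measure and $C_{m-1}^*$ is not a polynomial. Then either algorithm converges if and only if $K\to\infty$ and $D/N\to0$. Sufficiency follows from Section 3.1 and Theorem 3. For necessity, apply (2), Lemma 1 and Section 3.1 at date $m-1$. There $C_{m-1}^*$ is analytic, and the conditional variance is positive because $h_m$ is not almost everywhere constant. This is close to what the earlier literature would suggest. The lognormal case is different.

4.2.2. *Lognormal setting.* Let $t=t_{m-1}$, $\bar\sigma^2=\max_i\Sigma_{ii}$ and $\sigma_*^2=1/(\Sigma^{-1})_{11}$.

THEOREM 4. (i) *If $D/N\to0$ and $K/\kappa_N(\bar\sigma\sqrt t)\to\infty$, then both algorithms converge, and $\hat V_0$ and (for LS) $\bar V_0$ tend to $V_0^*$ in probability.*

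(ii) *Suppose that $A_{m-1}$ contains a set $[a,\infty)\times B$ and that $C_{m-1}^*$ is not a polynomial in its first coordinate. If either algorithm converges, then $D/N\to0$ and $K/\kappa_N(\sigma_*\sqrt t)\to\infty$.*

PROOF. Part (i) follows from Theorems 1(i) and 3.

For (ii), at date $m-1$ both algorithms regress $h_m$ on $S_{m-1}$. By (2), both terms there must tend to zero, and Lemma 1 gives $D/N\to0$. Suppose that the second condition fails. By Theorem 1(ii) and Lemma 4, $C_{m-1}^*(\cdot,y)$ is then a polynomial of degree at most $q$ for almost every $y\in B$. The derivative of $C_{m-1}^*$ of order $\lfloor q\rfloor+1$ in the first coordinate is analytic and vanishes on a set of positive measure. So it vanishes identically, contrary to the hypothesis. □

The two thresholds coincide for one asset, which gives (1). They also coincide for independent assets when the most volatile one is listed first. The hypothesis on $C_{m-1}^*$ holds for puts and calls on baskets containing the first asset, and for calls on the maximum. For these calls, the in-the-money set contains a set $[a,\infty)\times B$.

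The failure in part (ii) reaches the price itself. Let $d=1$, fix the drift $\beta$ and the volatility $\sigma$, and let $h_n=e^{-rt_n}g$. We consider two contracts:

- the put $g(x)=(k-x)^+$, with $r>0$, regressing on all paths;
- the call $g(x)=(x-k)^+$, with positive dividend yield $r-\beta-\sigma^2/2$, regressing on all paths or on those in the money.

THEOREM 5. *Suppose $K/\kappa_N(\sigma\sqrt t)$ does not tend to infinity. There is a subsequence of $N$ along which, for all but countably many $r$, the LS estimate stays below the price. That is, for every $\varepsilon>0$ there is $\eta>0$ with*

$$
\liminf\ \mathsf P(\hat V_0\le V_0^*-\eta)\ge1-\varepsilon .
$$

A moderately larger degree gives the best behavior one could expect from $N$ paths.

THEOREM 6. *In the lognormal setting, in any dimension, let $\exp(3\bar\sigma\sqrt{t\log N})\le K\le N^{o(1)}$. Then for both algorithms and every $\gamma>0$,*

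$$
\max_ne_n+|\hat V_0-V_0^*|=O_p(N^{-1/2+\gamma}).
$$

*If* (M) *holds, LS satisfies* (4). *Condition* (M) *holds for every basket put $h_n(x)=e^{-rt_n}(k-\pi^\top x)^+$ with $r>0$, $k>0$ and nonnegative weights $\pi\ne0$.*

**5. Proofs for the single-period problem.**

5.1. *Noise and approximation.*

PROOF OF LEMMA 1. Let $v(x)=\operatorname{Var}(Y\mid S_1=x)$. Given the sample points $S^{(i)}$, the mean of $\|\Pi\xi\|_N^2$ is $N^{-1}\sum_i\Pi_{ii}v(S^{(i)})$. Here $0\le\Pi_{ii}\le1$ and $\sum_i\Pi_{ii}=\operatorname{rank}\Pi\le D$. The conditional mean is thus at most $bD/N+\mathsf P_N[v1\{v>b\}]$ for every $b$, which proves the first claim.

For the converse, suppose $D/N$ is bounded below along a subsequence. A nonzero polynomial vanishes only on a null set, so the rank is almost surely the smaller of $D$ and the number of points in $A$. It therefore exceeds $cN$, for some $c>0$, with probability tending to one. Choose $v_0>0$ with $\mu(v<v_0)<c/4$. With probability tending to one, at most $cN/2$ points have $v<v_0$, and then the conditional mean is at least $v_0c/2$. The variables $\|\Pi\xi\|_N^2\le\mathsf P_N\xi^2$ are uniformly integrable, so they cannot tend to zero in probability. □

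The next proof places zeros at the outlying sample points. This device is familiar from the theory of discrete orthogonal polynomials [15].

PROOF OF LEMMA 2. Continuous functions of compact support are dense in $L^2(\mu)$. By the law of large numbers we may assume that $f$ is such a function. Let $\Lambda=\max\{\kappa_N,\sqrt K\}$, so that $\Lambda\to\infty$ and $K/\Lambda\to\infty$. Let $\mathcal O$ be the set of indices $i$ with $|S^{(i)}|>\Lambda^2$. By (3), $\mathsf E\,\#\mathcal O\le\Lambda$. Define

$$
Q(x)=\prod_{i\in\mathcal O}\Big(1-\frac{x_1+\dots+x_d}{|S^{(i)}|}\Big).
$$

With probability tending to one, $Q$ has degree at most $K/2$. It vanishes at the points indexed by $\mathcal O$. On the simplex $\{x\ge0:|x|\le\Lambda^2\}$ we have $0\le1-Q\le\min\{1,\#\mathcal O\,|x|/\Lambda^2\}$. So $1-Q=O_p(1/\Lambda)$ uniformly on the support of $f$.

Substitute $x_l=\Lambda^2\sin^2(\phi_l/2)$ in $f$. The result is even and $2\pi$-periodic in each $\phi_l$. Its modulus of continuity at scale $s$ is at most $\omega(\Lambda s)$, where $\omega$ is that of $u\mapsto f(u_1^2,\dots,u_d^2)$. Apply Jackson's theorem in each variable with degree $\lfloor K/2d\rfloor$. This gives a polynomial $p_1$ in $x$, of total degree at most $K/2$, with

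$$
\sup_{[0,\Lambda^2]^d}|p_1-f|\le C\omega(C\Lambda/K)\to0 .
$$

Take $p=p_1Q$. At sample points in the simplex, $|p-f|\le|p_1-f|+|f|(1-Q)$, which tends to zero uniformly in probability. At the other sample points $p=f=0$ once $N$ is large. □

5.2. *Rigidity.* We first need a deterministic inequality. Without the term $K/\sqrt b$, and with $b=\infty$, it is the classical estimate behind Krein's criterion (see [1] and [13]). The point here is the cost of stopping the integral at $b$.

LEMMA 5. *Given $a,\rho>0$, there are $C$ and $b_0$ such that, for $b\ge b_0$ and every polynomial $p$ in one variable of degree at most $K$,*

$$
\log^+\max_{|z|\le\rho}|p(z)|\le C\Big(\frac K{\sqrt b}+\int_a^b\frac{\log^+|p(x)|}{x^{3/2}}\,dx\Big).
$$

PROOF. Take $\alpha\in[a,2a]$ and $L\in[\sqrt b/4,\sqrt b/2]$, and set $F(w)=p(\alpha+L^2\sin^2(w/L))$. This is a trigonometric polynomial with frequencies at most $2K/L$. So $F(w)e^{\pm2iKw/L}$ is bounded and analytic in the upper or lower half-plane, according to the sign. The Poisson inequality gives, for $v\ne0$,

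$$
\log^+|F(s+iv)|\le\frac{2K|v|}{L}+\frac1\pi\int_{\mathbb R}\frac{|v|\log^+|F(u)|}{(s-u)^2+v^2}\,du .
$$

Let $R=1+2\sqrt{\rho+2a}$ and integrate over $(s,v)\in[-R,R]^2$. The integral of the Poisson kernel over $s$ is at most $C/(1+u^2)$. Since $\log^+|F|$ is subharmonic, its value at any $w$ with $|w|\le R-1$ is at most its mean over the unit disc about $w$, and that disc lies in the square.

For large $b$, every $z$ with $|z|\le\rho$ equals $\alpha+L^2\sin^2(w/L)$ for some such $w$, because $|\arcsin\zeta|\le2|\zeta|$ when $|\zeta|\le1/2$. Hence

$$
\log^+\max_{|z|\le\rho}|p(z)|\le C\Big(\frac K{\sqrt b}+\int_{\mathbb R}\frac{\log^+|F(u)|}{1+u^2}\,du\Big). \tag{5}
$$

The left side does not involve $L$ or $\alpha$, so we may average over both.

Put $G(s)=\log^+|p(\alpha+s^2)|$. The function $F$ is even with period $\pi L$. Folding the line onto $[0,\pi L/2]$ therefore bounds the integral in (5) by

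$$
C\int_0^{\pi L/2}\frac{G(L\sin(u/L))}{1+u^2}\,du\ \le\ C\int_0^L\frac{G(s)}{1+s^2}\,ds+\frac CL\int_{\pi/3}^{\pi/2}G(L\sin\phi)\,d\phi .
$$

For $u\le\pi L/3$ we substituted $s=L\sin(u/L)$, for which $s\le u$ and $ds\ge du/2$. After averaging over $L$, both terms are at most

$$
C\int_0^{\sqrt b/2}\frac{G(s)}{1+s^2}\,ds=C\int_\alpha^{\alpha+b/4}\frac{\log^+|p(x)|}{2\sqrt{x-\alpha}\,(1+x-\alpha)}\,dx .
$$

The average of the last weight over $\alpha\in[a,2a]$ is at most $Cx^{-3/2}$. Finally $\alpha+b/4\le b$ for large $b$. □

We also use two published results.

The first is the relative deviation inequality of Vapnik and Chervonenkis [2]. Let $\hat\lambda$ be the empirical law of $n\ge D$ independent draws from $\lambda$, and take a class of sets of dimension at most $D$. With probability at least $1-4(2en/D)^De^{-n\eta/4}$, every set $F$ in the class satisfies $\lambda(F)-\hat\lambda(F)\le\sqrt{\eta\lambda(F)}$. This implies

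$$
\lambda(F)\le2\hat\lambda(F)+\eta. \tag{6}
$$

The second is the Remez inequality of Brudnyi and Ganzburg [4]. If $V\subset\mathbb R^d$ is a convex body, $E\subset V$ has positive volume and $p\in\mathcal P_K$, then

$$
\sup_V|p|\le\big(4d\operatorname{vol}V/\operatorname{vol}E\big)^K\sup_E|p|. \tag{7}
$$

PROOF OF LEMMA 3. (i) The sets $R_j$ are disjoint, so $\mu\ge\sum_jw_j\lambda_j$. We may therefore give each sample point the label $j$ with probability $w_j$, or no label, in such a way that given the labels the $n_j$ points labeled $j$ are independent with law $\lambda_j$. By (R2) and the Chernoff bound, $n_j\ge Nw_j/2$ for all $j\le J$, except on an event of probability at most $\sum_{i\ge0}\exp(-250D2^{\theta i})\to0$.

Apply (6) to the points labeled $j$ and the class $\{p>0\}$, $p\in\mathcal P_K$, with

$$
\eta_j=8\,(D/n_j)\log(2en_j/D).
$$

The failure probabilities sum to at most $4\sum_{i\ge0}(2000e\,2^{\theta i})^{-D}\to0$. Let $\Omega_N$ be the event that none of these failures occurs. On $\Omega_N$ we have $n_j/D\ge1000\cdot2^{\theta(J-j)}$. So, for a fixed $\theta'\in(1/2,\theta)$,

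$$
\eta_j\le1/8\qquad\text{and}\qquad\eta_j\le C2^{-\theta'(J-j)}. \tag{8}
$$

Let $\|p1_A\|_N\le1$. At most $N/T^2$ sample points in $A$ have $|p|>T$. Applying (6) to $\{p>T\}$ and $\{-p>T\}$ gives

$$
\lambda_j(|p|>T)\le\frac4{w_jT^2}+2\eta_j\qquad\text{for all }T>0. \tag{9}
$$

At $T_j=4/\sqrt{w_j}$ the right side is at most $1/2$. So (7) gives $|p|\le(8d)^KT_j$ on $R_j$. Integrating (9) over $\log T$, from $\log T_j$ to $\log T_j+K\log8d$, we get

$$
\int\log^+|p|\,d\lambda_j\le\log T_j+\tfrac18+2\eta_jK\log8d .
$$

Multiply by $2^{-j/2}$ and sum over $j\le J$. The first two terms have a bounded sum by (R1). By (R2) and (8), the third sums to at most $C\sum_j2^{(1/2-\theta')(J-j)}$, which is also bounded. With $b=a2^{J+1}$ we have shown that

$$
\int_B\int_a^b\frac{\log^+|p(x,y)|}{x^{3/2}}\,dx\,dy\le C .
$$

Also $K/\sqrt b$ is bounded and $b\to\infty$. Apply Lemma 5 to $p(\cdot,y)$ and integrate over $y$.

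(ii) Let $p_N$ attain $\Delta_N(f)$. Then $\|p_N1_A\|_N\le\|f\|_N$, which converges to a finite limit. Apply (6) to the points labeled $0$ and the classes $\{p>f\}$ and $\{p<f\}$. With probability tending to one, for all $s>0$,

$$
\lambda_0(|p_N-f|>s)\le\frac{4\Delta_N(f)^2}{w_0s^2}+2\eta_0 .
$$

Here $\eta_0\to0$, by (8).

Choosing suitable outcomes and a subsequence, we obtain nonrandom polynomials $p_N$ that converge to $f$ almost everywhere on $R_0$. After division by a fixed constant, they satisfy the bounds in (i). By Fatou's lemma, for almost every $y$ and every integer $\rho>2a$, some subsequence of $p_N(\cdot,y)$ is bounded on $|z|\le\rho$. Montel's theorem gives a function analytic on $|z|<\rho$ that equals $f(\cdot,y)$ almost everywhere on $[a,2a]$. By the identity theorem these functions extend one another as $\rho$ increases. □

**6. Proofs for the multiperiod problem.** For LS, let $F_n$ be the symmetric difference of $\hat E_n$ and $E_n^*$. The loss from the decision at date $n$ is

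$$
\ell_n=(V_n^*-h_n)1_{\hat E_n}+(V_n^*-C_n^*)1_{\hat E_n^c}=|h_n-C_n^*|\,1_{F_n}.
$$

On $F_n$ we have $h_n>0$, and $h_n$ lies between $C_n^*$ and $\hat C_n$. Hence

$$
0\le\ell_n\le|\hat C_n-C_n^*|\,1_{A_n}. \tag{10}
$$

Let $I_{n,j}$ indicate that $S_l\notin\hat E_l$ for all $n\le l\le j$, with $I_{n,n-1}=1$. Step 2 gives $Y_n-V_n^*=-\ell_n+1_{\hat E_n^c}(\xi_n+Y_{n+1}-V_{n+1}^*)$, so

$$
Y_n=V_n^*+\sum_{j=n}^{m-1}\big(I_{n,j}\,\xi_j-I_{n,j-1}\,\ell_j\big). \tag{11}
$$

The indicators depend on the whole sample. The next lemma deals with this dependence.

LEMMA 6. *Let $\mathcal U\subset\mathbb R^N$ be a finite set determined by the paths up to date $j$, with $\log\#\mathcal U\le CN\delta_N^2$. There is $Z_N=O_p(\varepsilon_N)$ such that $|\mathsf P_N[u\xi_j]|\le Z_N\|u\|_N$ for all $u\in\mathcal U$.*

PROOF. Choose $b$ within a factor two of optimal in the definition of $\varepsilon_N$. Let $\xi'$ be $\xi_j1\{|\xi_j|\le b\}$ minus its conditional mean given $S_j$. Then $\mathsf E(\xi_j-\xi')^2\le4\varepsilon_N^2$, and the Cauchy–Schwarz inequality handles $\xi_j-\xi'$.

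Given the paths up to date $j$, the $N$ values of $\xi'$ are independent, centered and confined to intervals of length $2b$. By Hoeffding's inequality, $|\mathsf P_N[u\xi']|>s\|u\|_N$ has conditional probability at most $2e^{-Ns^2/2b^2}$. Take $s$ to be a large multiple of $b\delta_N$, note that $N\delta_N^2\ge1$, and sum over $\mathcal U$. □

PROOF OF THEOREM 3. (i) As the polynomials defining the exercise sets vary, the vector $I_{n,j}$ ranges over a set of at most $(eN/D)^{mD}$ vectors. That set is determined by the paths up to date $j$. Let $\Pi_n$ be the projection at date $n$. The unit sphere of its range has a $1/2$-net with at most $5^D$ points. The norm of $\Pi_nu$ is at most twice the largest inner product of $u$ with a point of the net. Apply Lemma 6 to the indicator vectors and to their coordinatewise products with points of the net. This gives

$$
\|\Pi_n(I_{n+1,j}\xi_j)\|_N=O_p(\varepsilon_N)\quad(j\ge n),\qquad \mathsf P_N[I_{1,j}\xi_j]=O_p(\varepsilon_N)\quad(j\ge0).
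$$

For LS, $\hat C_n1_{A_n}=\Pi_nY_{n+1}$ and $V_{n+1}^*=C_n^*+\xi_n$. So (10) and (11) give

$$
e_n\le\Delta_N+O_p(\varepsilon_N)+\sum_{j>n}e_j,\qquad |\hat V_0-V_0^*|\le O_p(\varepsilon_N)+\sum_je_j .
$$

For TVR the same inequalities follow from $\|Y_n-V_n^*\|_N\le e_n$. Backward induction on $n$ proves (i).

(ii) Suppose a class of functions has envelope $H$ and takes at most $\mathcal M$ distinct vectors of values on any $N$ points. Symmetrization and the maximal inequality for finite classes give

$$
\mathsf E\sup|\mathsf P_N-\mathsf E|\le2\big(2\,\mathsf EH^2\log(2\mathcal M)/N\big)^{1/2}.
$$

Apply this to the payoffs of all polynomial exercise rules, with $H=\max_nh_n$. Apply it also to the indicators of $A_n\cap\{p>C_n^*\}$ and $A_n\cap\{p<C_n^*\}$, and use Chebyshev's inequality on the sample.

(iii) Write $G_n=\{h_n>0,\ |h_n-C_n^*|\le\eta\}$. On $F_n\setminus G_n$ we have $\eta<\ell_n\le|\hat C_n-C_n^*|$. Therefore

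$$
\mathsf P_N\ell_n\le\eta\,\mathsf P_N(G_n)+e_n^2/\eta,\qquad \mathsf P_N(F_n)\le\mathsf P_N(G_n)+e_n^2/\eta^2 .
$$

Take $\eta=N^{-1/2+\nu/(4+4\nu)}$. By (M), $\mathsf P_N(G_n)=O_p(\eta^\nu)$. By (i), $e_n^2=O_p(N^{-1+2\gamma})$ for every $\gamma>0$. So $\mathsf P_N\ell_n=o_p(N^{-1/2})$, and $\mathsf P_N(F_n)=O_p(N^{-c})$ for some $c>0$.

Let $I_{1,j}^*$ be the indicators of the optimal rule. That rule has no losses, so subtracting its version of (11) gives

$$
\hat V_0-\mathsf P_Nh_{\tau^*}=\sum_j\mathsf P_N[(I_{1,j}-I_{1,j}^*)\xi_j]+o_p(N^{-1/2}).
$$

We have $\|I_{1,j}-I_{1,j}^*\|_N^2\le\sum_n\mathsf P_N(F_n)$. By Lemma 6, each term of the sum is $O_p(\varepsilon_NN^{-c/2})=o_p(N^{-1/2})$. The ordinary central limit theorem now gives (4). □

PROOF OF THEOREM 5. For $n<m$, the function $C_n^*-h_n$ is convex on the in-the-money interval and positive at the strike. For the put it is negative near $0$, because $r>0$. For the call it tends to $-\infty$, because the dividend yield is positive. In both cases it has exactly one zero in that interval, where it changes sign.

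Let $c(x)=\mathsf E[g(S_m)\mid S_{m-1}=x]$, which does not depend on $r$. The zero $x^*$ at date $m-1$ solves $g(x^*)=e^{-r(t_m-t)}c(x^*)$. So distinct rates give distinct points $x^*$.

The polynomial $\hat c=e^{rt_m}\hat C_{m-1}$ does not depend on $r$ either, and $\|\hat c1_{A_{m-1}}\|_N\le\|g(S_m)\|_N=O_p(1)$. Pass to a subsequence on which $K\le M_0\kappa_N(\sigma\sqrt t)$. The proof of Theorem 1(ii) verifies (R1) and (R2) for a degree at least $K$. So Lemma 3(i) shows that $\max_{|z|\le\rho}|\hat c(z)|=O_p(1)$ for every $\rho$. By the theorems of Montel and Prohorov, along a further subsequence $\hat c$ converges in law, locally uniformly, to a random entire function $\Phi$.

The function $c$ is analytic and strictly convex, with at most linear growth. It is thus not a polynomial, and by Lemma 4 it agrees with no entire function on any interval. So the number $Z$ of zeros of $\Phi-c$ in a compact subinterval of $(0,\infty)$ is finite. For each integer $l$, the probabilities $\mathsf P(\Phi(x)=c(x),\ Z\le l)$ sum to at most $l$ over the points $x$ of that interval. Hence $\mathsf P(\Phi(x)=c(x))>0$ for only countably many $x$. Excluding countably many $r$, we have $\Phi(x^*)\ne c(x^*)$ almost surely.

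Fix $\varepsilon>0$. For small enough $s>0$, with probability greater than $1-\varepsilon$, the function $g-e^{-r(t_m-t)}\Phi$ has no zero on $[x^*-s,x^*+s]$. We may take this interval to lie in the money. Having no zero there is an open condition, so the same statement holds with $\hat c$ in place of $\Phi$ for large $N$. On that event the fitted rule makes one decision on the whole interval, while the optimal rule switches at $x^*$. Thus $F_{m-1}$ contains one of the two open halves of the interval.

A fresh path has positive probability of staying out of the money before date $m-1$ and then landing in a given half. On such a path $\hat\tau\ne\tau^*$. So, given the sample, $\mathsf P(\hat\tau\ne\tau^*)\ge p_0$ for some $p_0>0$ that does not depend on $N$.

When $\hat\tau\ne\tau^*$, the path lies in $F_n$ at $n=\min\{\hat\tau,\tau^*\}$. Taking expectations in (11) on a fresh path, we get

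$$
V_0^*-\bar V_0=\sum_j\mathsf E[I_{1,j-1}\ell_j]\ \ge\ \eta'\Big(p_0-\sum_n\mathsf P(h_n>0,\ |h_n-C_n^*|\le\eta')\Big)
$$

for every $\eta'>0$. The last sum tends to zero with $\eta'$, by the first paragraph. So the right side is positive for some fixed $\eta'$. Finally $D/N\to0$ along the subsequence, and Theorem 3(ii) gives $\hat V_0-\bar V_0\to0$ in probability. □

PROOF OF THEOREM 6. We have $D=N^{o(1)}$, and all moments of the $\xi_n$ are finite. Taking $b=N^{\gamma/2}$ shows that $\varepsilon_N=O(N^{-1/2+\gamma})$ for every $\gamma>0$. By Theorem 3, the first two claims will follow from $\Delta_N=O_p(1/N)$.

Let $X=\exp(2\bar\sigma\sqrt{t\log N})$. For $n<m$, each coordinate of $S_n$ falls outside $[1/X,X]$ with probability at most $N^{-2+o(1)}$. So with probability tending to one all the regression points lie in $[1/X,X]^d$.

The Bernstein ellipse of $[1/X,X]$ with parameter $\varrho=1+1/X$ lies in $\{\operatorname{Re}z>0,\ |z|\le2X\}$. By Lemma 4, $C_n^*$ is analytic and at most $CX^q$ in modulus on the product of $d$ such ellipses. Its Chebyshev coefficient of multi-index $\mathbf i$ is therefore at most $CX^q\varrho^{-|\mathbf i|}$. Dropping the terms with $|\mathbf i|>K$ leaves a uniform error of at most

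$$
CX^q\varrho^{-K/2}(1-\varrho^{-1/2})^{-d}\le CX^{q+d}e^{-K/4X}.
$$

This is $o(1/N)$, because $K/X\ge\exp(\bar\sigma\sqrt{t\log N})$.

It remains to check (M) for the basket put. Fix $x$ and let $\varphi(s)=C_n^*(sx)-h_n(sx)$ for $0\le s<k/\pi^\top x$. This function is convex, and $\varphi(0)=-c$ with $c=k(e^{-rt_n}-e^{-rt_{n+1}})>0$. Suppose $s<s'$ both satisfy $|\varphi|\le\eta\le c/4$. Convexity gives $-\eta\le-c(1-s/s')+\eta$, and so $\log(s'/s)\le4\eta/c$.

Now write $\log S_n=\zeta\mathbf 1+\zeta'$, where $\mathbf 1$ is the vector of ones and $\zeta=\mathbf 1^\top\Sigma^{-1}\log S_n/\mathbf 1^\top\Sigma^{-1}\mathbf 1$. The variable $\zeta$ is nondegenerate normal and independent of $\zeta'$. Given $\zeta'$, the event in (M) confines $\zeta$ to an interval of length at most $4\eta/c$. So (M) holds with $\nu=1$. □

**7. Concluding remarks.** The upper limit on the number of paths comes from fitting polynomials over an unbounded heavy tail. It disappears if the regression is confined to a bounded set, as with in-the-money regression for a put. It also disappears if one uses polynomials in the log prices, since Section 3.1 and Theorem 3 then apply. The threshold grows slowly: for $N=10^6$, $\kappa_N(s)$ is about $1.7$ when $s=0.2$ and about $14$ when $s=1$. Our results are asymptotic, but these values suggest why the effect is easy to miss for short maturities and low volatilities.

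Two limitations should be stated. For correlated assets, Theorem 4 shows that the critical degree has order $\exp(c\sqrt{\log N})$ but leaves $c$ between a conditional and a marginal volatility, each times $\sqrt{t/2}$. We do not know its exact value. Also, the dimension and the number of exercise dates are fixed throughout, and the constants depend on both. The exponent in Theorem 6 is the same in every dimension, but the theorem says nothing about cost as the dimension grows.

## REFERENCES

[1] AKHIEZER, N. I. (1965). *The Classical Moment Problem and Some Related Questions in Analysis*. Oliver and Boyd, Edinburgh.

[2] ANTHONY, M. and SHAWE-TAYLOR, J. (1993). A result of Vapnik with applications. *Discrete Appl. Math.* **47** 207–217.

[3] BELOMESTNY, D. (2011). Pricing Bermudan options by nonparametric regression: Optimal rates of convergence for lower estimates. *Finance Stoch.* **15** 655–683.

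[4] BRUDNYI, YU. A. and GANZBURG, M. I. (1973). On an extremal problem for polynomials in $n$ variables. *Math. USSR-Izv.* **7** 345–356.

[5] CARRIÈRE, J. (1996). Valuation of the early-exercise price for options using simulations and nonparametric regression. *Insurance Math. Econom.* **19** 19–30.

[6] CLÉMENT, E., LAMBERTON, D. and PROTTER, P. (2002). An analysis of a least squares regression method for American option pricing. *Finance Stoch.* **6** 449–471.

[7] EGLOFF, D. (2005). Monte Carlo algorithms for optimal stopping and statistical learning. *Ann. Appl. Probab.* **15** 1396–1432.

[8] ERNST, O. G., MUGLER, A., STARKLOFF, H.-J. and ULLMANN, E. (2012). On the convergence of generalized polynomial chaos expansions. *ESAIM Math. Model. Numer. Anal.* **46** 317–339.

[9] GERHOLD, S. (2011). The Longstaff–Schwartz algorithm for Lévy models: Results on fast and slow convergence. *Ann. Appl. Probab.* **21** 589–608.

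[10] GLASSERMAN, P. and YU, B. (2004). Number of paths versus number of basis functions in American option pricing. *Ann. Appl. Probab.* **14** 2090–2119.

[11] GYÖRFI, L., KOHLER, M., KRZYŻAK, A. and WALK, H. (2002). *A Distribution-Free Theory of Nonparametric Regression*. Springer, New York.

[12] HEYDE, C. C. (1963). On a property of the lognormal distribution. *J. Roy. Statist. Soc. Ser. B* **25** 392–393.

[13] KOOSIS, P. (1988). *The Logarithmic Integral I*. Cambridge Univ. Press.

[14] LONGSTAFF, F. A. and SCHWARTZ, E. S. (2001). Valuing American options by simulation: A simple least-squares approach. *Rev. Financial Studies* **14** 113–147.

[15] RAKHMANOV, E. A. (1996). Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable. *Sb. Math.* **187** 1213–1228.

[16] STENTOFT, L. (2004). Convergence of the least squares Monte Carlo approach to American option valuation. *Management Sci.* **50** 1193–1203.

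[17] TSITSIKLIS, J. N. and VAN ROY, B. (2001). Regression methods for pricing complex American-style options. *IEEE Trans. Neural Networks* **12** 694–703.

[18] WENOCUR, R. S. and DUDLEY, R. M. (1981). Some special Vapnik–Chervonenkis classes. *Discrete Math.* **33** 313–318.

[19] ZANGER, D. Z. (2020). General error estimates for the Longstaff–Schwartz least-squares Monte Carlo algorithm. *Math. Oper. Res.* **45** 923–946.
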